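\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cle}{\mathrm{CLE}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The magnetization field as a parity of loops]{The critical Ising magnetization field is the renormalized parity of its $+/-$ interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahen, Garban and Sep\'ulveda recently proved that the interfaces and the magnetization field of the critical Ising model in a Jordan domain converge jointly, and that the limiting field is a measurable function of the nested $\cle_3$.

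We give a short proof of their theorem, which also yields a formula. If $N_\eps(z)$ counts the loops of diameter larger than $\eps$ around $z$, then the field is the limit of $c_*\eps^{-1/8}(-1)^{N_\eps}$ for a constant $c_*>0$.

The proof is a second moment estimate on the lattice. Besides the convergence of the interfaces and of the one-point function, it uses only standard properties of FK--Ising percolation (FKG and RSW) and Hardy's inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
Let $D\subset\C$ be a Jordan domain and let $\T$ be the triangular lattice with edges of length $1$. For $a>0$, let $D^a$ be the largest connected component of $D\cap a\T$, and let $\sigma$ be a critical Ising configuration on $D^a$, with all spins outside $D^a$ equal to $+1$. Each vertex is the centre of a hexagon of the dual lattice, and $z^a$ denotes the vertex whose hexagon contains the point $z$. Two encodings of $\sigma$ concern us.
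\begin{enumerate}
\item \emph{The interfaces.} The dual edges that separate opposite spins form a collection $\Gamma^a$ of disjoint simple loops. Its scaling limit is the nested $\cle_3$ \cite{BH}.
\item \emph{The magnetization field.} This is the function on $D$ given by
\[
\Phi^a(z):=a^{-1/8}\,\sigma_{z^a}\,\1_{z^a\in D^a}.
\]
Its scaling limit is a random distribution, constructed in \cite{CGN}.
\end{enumerate}
On the lattice, the spin at a point is the parity of the number of loops around it. In the limit that number is infinite, and it is no longer clear that the loops determine the field. Cahen, Garban and Sep\'ulveda proved that they do \cite[Theorem 1.1]{CGS}. The purpose of this paper is to give a simpler proof.

\subsection{Main result.}
For a collection of loops $\Gamma$ and $\eps>0$, set
\[
N_\eps(\Gamma,z):=\#\{\ell\in\Gamma:\ \ell\text{ surrounds }z,\ \diam\ell>\eps\},
\qquad S_\eps(\Gamma):=(-1)^{N_\eps(\Gamma,\cdot)}.
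\]
Thus $S_\eps(\Gamma)$ is the spin configuration obtained by erasing the small loops. The spaces in the next statement are defined in Subsection \ref{ss.spaces}.

\begin{theorem}\label{th.main}
There are constants $c_*,\delta>0$ with the following property. Let $D$ be any Jordan domain and let $\Gamma$ be a nested $\cle_3$ in $D$. There is a measurable function $\Phi=\Phi(\Gamma)$ with values in $H^{-1}(D)$ such that, as $a\to0$,
\[
(\Gamma^a,\Phi^a)\longrightarrow(\Gamma,\Phi(\Gamma))\quad\text{in law in }\calX_D\times H^{-1}(D),
\]
and hence also in $\calX_D\times H^{-2}(D)$. Moreover, for some $C_D<\infty$ and all $\eps>0$,
\begin{equation}\label{e.formula}
\E\Big[\big\|\Phi(\Gamma)-c_*\eps^{-1/8}S_\eps(\Gamma)\big\|_{H^{-1}(D)}^2\Big]\le C_D\,\eps^{\delta}.
\end{equation}
\end{theorem}

The convergence in $\calX_D\times H^{-2}(D)$ and the measurability are the main theorem of \cite{CGS}. As there, $\partial D$ may be arbitrarily rough. We start from the same two scaling limit results as \cite{CGS}, recalled in Subsection \ref{ss.inputs}, and use none of the estimates proved in that paper.

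\subsection{Strategy of proof.}
Call a function of the spins \emph{odd} if it changes sign when all spins are reversed. The spin $\sigma_{z^a}$ is odd. So is $S_\eps(\Gamma^a)(z)$, once it is written as a function of the spins within distance $2\eps$ of $z$. We show that, seen from far away, these two observables are proportional.
\begin{enumerate}
\item In the FK representation, an odd function of the spins in an $\eps$-disc is correlated with a distant one only through an open arm leaving the disc. The arm costs a factor of order $\eps^{1/8}$.
\item Given the arm, the configuration in the disc hardly depends on what happens far away. So if the function has mean zero in one large disc with $+$ boundary conditions, then its correlations gain a further factor $\eps^\delta$.
\item We subtract from the spin the multiple of $S_\eps$ that cancels this mean. The gain makes the difference small in $H^{-1}(D)$. Since $S_\eps$ is an almost surely continuous function of the loops, the theorem follows.
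\end{enumerate}

\subsection{Relation to earlier work.}
The proof in \cite{CGS} explores the loops that meet a fine grid and finds the limit of the conditional expectation of the field given these loops. Its main task is to show that the explored fractal carries no magnetization. It relies on two spin arm exponents from \cite{Wu}, exponential moments of the field, the GHS inequality, and the convergence of the one-point function in random rough domains. None of these is needed here, and neither is a separate proof of tightness. The reason is that we never condition on an interface, so the cancellation between the two signs remains an exact symmetry.

The tools in our proof are classical. Comparing a microscopic observable with a mesoscopic one in $L^2$, by means of a coupling, is the scheme of Garban, Pete and Schramm \cite{GPS}. It was used in \cite{CGN} to build the field from coloured FK clusters. The coupling in Lemma \ref{l.forget} is the one-arm coupling through an open circuit. The idea goes back to Kesten \cite{Kes}, and close versions appear in \cite{GPS}, \cite[Lemma 2.1]{Cam} and, for FK--Ising, \cite[Section 3.1]{CF}.

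In the physics literature the parity of the number of loops is called a twist operator, and it is identified with the Ising spin at $\kappa=3$ \cite[Section 4.2]{GC}. A parity field with a diameter cut-off was constructed for the Brownian loop soup in \cite{BCL}, and the centred loop count of a CLE was studied in \cite{MWW}. What we add is the observation that $S_\eps$ is local, odd and increasing, so that the FK coupling applies to it directly.

\subsection{Organization of the paper.}
Section \ref{s.prelim} states the results that we quote. Section \ref{s.odd} proves the correlation bound for odd observables. Section \ref{s.proof} applies it to $S_\eps$ and proves Theorem \ref{th.main}.

\section{Preliminaries}\label{s.prelim}

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $D$, but not on the mesh or on the scales considered.

\subsection{Loop sets and Sobolev spaces.}\label{ss.spaces}
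Let $\calX_D$ be the Polish space of loop collections of \cite{BH,CGS}. Its elements are countable collections of non-trivial, non-self-crossing loops in $\overline D$, with finitely many loops of diameter larger than $\eps$ for each $\eps>0$. Two collections are close if they admit a partial matching in which matched loops are uniformly close up to reparametrization and unmatched loops are small.

A loop \emph{surrounds} $z$ if it avoids $z$ and has odd winding number around $z$. The map $(\Gamma,z)\mapsto N_\eps(\Gamma,z)$ is lower semicontinuous, so $S_\eps:\calX_D\to L^2(D)$ is measurable.

Let $\Delta$ be the Dirichlet Laplacian of $D$ and let $G_D\ge0$ be the kernel of $(-\Delta)^{-1}$. The space $H^{-k}(D)$ is the completion of $L^2(D)$ for the norm $\|(-\Delta)^{-k/2}u\|_{L^2}$. The inclusions $L^2(D)\subset H^{-1}(D)\subset H^{-2}(D)$ are continuous, and
\begin{equation}\label{e.green}
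\|u\|_{H^{-1}}^2=\iint_{D\times D}G_D(z,w)\,u(z)u(w)\,dz\,dw,\qquad u\in L^2(D).
\end{equation}
Write $d(z):=\dist(z,\partial D)$ and $\rho(z,w):=\min\{d(z),d(w),|z-w|\}$. The following lemma is all we need to handle a rough boundary.

\begin{lemma}\label{l.int}
For $0<p\le1$, we have $\iint_{D\times D}G_D(z,w)\rho(z,w)^{-p}\,dz\,dw<\infty$.
\end{lemma}

\begin{proof}
Bound $\rho^{-p}$ by $|z-w|^{-p}+d(z)^{-p}+d(w)^{-p}$. The first term has a finite integral because $G_D(z,w)\le\frac1{2\pi}\log(\diam D/|z-w|)$. Each of the other two contributes $\int_D u\,d^{-p}$, where $u=(-\Delta)^{-1}1\in H_0^1(D)$. Hardy's inequality for simply connected planar domains \cite{Anc} states that $\|g/d\|_{L^2}\le4\|\nabla g\|_{L^2}$ for all $g\in H^1_0(D)$. Hence $\int_Du\,d^{-p}\le\|u/d\|_{L^2}\|d^{1-p}\|_{L^2}<\infty$.
\end{proof}

\subsection{Convergence of the interfaces and of the one-point function.}\label{ss.inputs}

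\begin{theorem}[{\cite[Theorem 1]{BH}}]\label{th.BH}
As $a\to0$, $\Gamma^a$ converges in law in $\calX_D$ to a nested $\cle_3$ in $D$.
\end{theorem}

The paper \cite{BH} is written for the square lattice. Its triangular lattice version is taken as an input in \cite[Theorem 2.2]{CGS}, and we take it in the same form without reproving it.

\begin{theorem}[{\cite{CHI}, and \cite[Theorem 1.3]{CIM} for isoradial lattices}]\label{th.CHI}
There is $\mathcal C_\T>0$ such that $\E[\Phi^a(z)]\to\mathcal C_\T\,\mathrm{CR}(z,D)^{-1/8}$ as $a\to0$, uniformly on compact subsets of $D$. Here $\mathrm{CR}$ is the conformal radius.
\end{theorem}

As is implicit in both statements, $D^a$ contains all vertices of any given compact subset of $D$ once $a$ is small.

We now work on $\T$ itself. For real $r\geq 1$, let $B_r(x):=\{y\in\T:|y-x|\le r\}$ and $B_r:=B_r(0)$. For finite $\Lambda\subset\T$, let $\avg{\cdot}_\Lambda$ denote the critical Ising expectation with $+$ spins outside $\Lambda$. Theorem \ref{th.CHI} in the unit disc and monotonicity in the domain give
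\begin{equation}\label{e.m}
m(r):=\avg{\sigma_0}_{B_r}\asymp r^{-1/8},\qquad r\ge1.
\end{equation}

\subsection{FK--Ising percolation.}
Let $E(\Lambda)$ be the set of edges with an endpoint in $\Lambda$, and merge all vertices outside $\Lambda$ into a single vertex $\partial$. Let $\phi_\Lambda$ be the critical FK--Ising measure on this graph. In the Edwards--Sokal coupling $\P_\Lambda$, one samples $\omega\sim\phi_\Lambda$, gives the spin $+1$ to the cluster of $\partial$, and gives independent uniform signs to the other clusters. The spins then have law $\avg{\cdot}_\Lambda$. We write $U\lra U'$ if some cluster of $\omega$, possibly that of $\partial$, meets both $U$ and $U'$. We use the FKG inequality, the domain Markov property and the comparison between boundary conditions freely; see \cite{Gri}. Three further facts will be used.

\subsubsection*{Flipping clusters.}
Let $F$ and $G$ be odd functions of the spins in $U$ and in $U'$ respectively. Then
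\begin{equation}\label{e.flip}
\E_\Lambda[FG\mid\omega]=0\quad\text{unless }U\lra U'.
\end{equation}
Indeed, if $U\not\lra U'$, then the cluster of $\partial$ misses one of the two sets. Reversing all clusters that meet this set preserves the conditional law and changes the sign of $FG$. Taking $U'=\{\partial\}$ and $G=\sigma_\partial$, we see that $\E_\Lambda[F\mid\omega]=0$ unless $U\lra\partial$.

\subsubsection*{Open circuits.}
Suppose that $B_r\subset\Lambda$. Let $O_{s,r}$ be the event that an open circuit in $B_r\setminus B_s$ surrounds $B_s$. On this event, let $\gamma$ be the outermost such circuit, $\sigma_\gamma$ its spin, and $W$ the set of vertices strictly inside it. Then $B_s\subset W\subset B_r$. The event that $\gamma$ is a given circuit does not depend on the edges of the corresponding set $E(W)$. The Markov property therefore takes the following form.
\begin{itemize}
\item[(M)] Given $\gamma$, the edges outside $E(W)$ and the spins outside $W$, the pair $(\omega|_{E(W)},\sigma_\gamma\,\sigma|_W)$ has law $\P_W$, with $\gamma$ in the role of $\partial$.
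\end{itemize}

\subsubsection*{The RSW estimate.}
By \cite[Theorem 1.1]{DLM}, a rectangle of fixed aspect ratio is crossed with probability bounded below, uniformly in its size, even with free boundary conditions at a distance comparable to that size. By FKG, each large annulus $B_{2s}\setminus B_s$ then contains an open circuit around $B_s$ with probability bounded below, whatever the boundary conditions. Let $\phi^0_{s,r}$ be the free measure on the graph induced by $B_r\setminus B_s$. Using disjoint dyadic annuli, we get $\alpha\in(0,1]$ and $s_0\ge2$ such that
\begin{equation}\label{e.RSW}
\phi_\Lambda(O_{s,r}^c)\le\phi^0_{s,r}(O_{s,r}^c)\le(s/r)^\alpha\qquad\text{for }s\ge s_0,\ r\ge2s,\ B_r\subset\Lambda.
\end{equation}
From now on, $\delta:=\alpha/2$.

\subsection{The one-arm probability.}
The next estimate is standard, and we include its proof.

\begin{lemma}\label{l.arm}
For $n\ge s_0$ and $r\ge2n$, we have $\pi(n,r):=\phi_{B_r}(B_n\lra\partial)\asymp(n/r)^{1/8}$.
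\end{lemma}

\begin{proof}
Let $A=\{B_n\lra\partial\}$, and recall that $m(r)=\phi_{B_r}(0\lra\partial)$. The event $A$ does not depend on the edges of $E(B_{n-1})$. Conditioning on all other edges gives $m(r)\le m(n-1)\,\pi(n,r)$.

Conversely, $A\cap O_{n,2n}$ has probability at least $c\,\pi(n,r)$ by FKG and \eqref{e.RSW}, and it implies $\gamma\lra\partial$. By (M), $0$ is connected to $\gamma$ with conditional probability $\avg{\sigma_0}_W\ge m(2n)$. Hence $m(r)\ge c\,m(2n)\,\pi(n,r)$. Both bounds now follow from \eqref{e.m}.
\end{proof}

\section{Correlations of odd observables}\label{s.odd}

The goal of this section is the following bound. The exponent $1/4$ is the cost of two arms, and the point is the gain $\delta$.

\begin{proposition}\label{pr.odd}
Let $n\ge s_0$ and $R\ge r\ge4n$. Suppose that $|x-y|\ge3r$ and $B_r(x)\cup B_r(y)\subset\Lambda$. Let $F$ and $G$ be odd functions of the spins in $B_n(x)$ and in $B_n(y)$ respectively, with $|F|,|G|\le1$. If $\avg{F}_{B_R(x)}=0$, then
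\[
|\avg{FG}_\Lambda|\le C\,(n/r)^{1/4+\delta}.
\]
\end{proposition}

By translation we may take $x=0$.

\subsection{Forgetting the boundary.}
For finite $V\supset B_n$, set
\[
\mu_V(F):=\E_V[F\mid B_n\lra\partial]=\frac{\avg{F}_V}{\phi_V(B_n\lra\partial)}.
\]
The second equality holds by \eqref{e.flip}, because $F$ is odd.

\begin{lemma}\label{l.forget}
If $s\ge2n$ and $V,V'\supset B_s$, then $|\mu_V(F)-\mu_{V'}(F)|\le2(n/s)^\alpha$.
\end{lemma}

\begin{proof}
Let $A=\{B_n\lra\partial\}$. We couple $\omega\sim\phi_V(\cdot\mid A)$ with $\omega^0\sim\phi^0_{n,s}$ by revealing edges of the annulus $B_s\setminus B_n$ one at a time. At each step, one new uniform variable decides the state of the edge in both configurations, according to their conditional laws given the states already revealed.

This keeps $\omega\ge\omega^0$ on the revealed edges. Indeed, $\phi_V$ conditioned on the revealed states satisfies FKG, so conditioning further on the increasing event $A$ can only raise the probability that the next edge is open. Without that conditioning, the probability is already at least the one for $\omega^0$, by comparison between boundary conditions.

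The order of the edges is as follows. At first only the unbounded face of the annulus graph is \emph{reached}. As long as an unrevealed edge borders a reached face, reveal it. If it is closed in $\omega^0$, declare the face on its other side reached.

Suppose that $\omega^0\in O_{n,s}$, and let $\gamma$ and $W$ refer to $\omega^0$. The procedure reveals all edges of $\gamma$ and no edge inside $\gamma$. In particular $\gamma$ is open in $\omega$, and $A$ is the intersection of $\{B_n\lra\gamma\}$ and $\{\gamma\lra\partial\}$. Now reveal the rest of $\omega$ outside $E(W)$. Then $\gamma\lra\partial$, so $\sigma_\gamma=+1$, and the conditional law of $\omega|_{E(W)}$ is $\phi_W(\cdot\mid B_n\lra\partial)$. The conditional mean of $F$ is therefore $\mu_W(F)$. By \eqref{e.RSW},
\[
\Big|\mu_V(F)-\phi^0_{n,s}\big[\mu_W(F)\1_{O_{n,s}}\big]\Big|\le\phi^0_{n,s}(O_{n,s}^c)\le(n/s)^\alpha.
\]
The subtracted term does not depend on $V$, which proves the lemma.
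\end{proof}

\subsection{The two-point bound.}

\begin{proof}[Proof of Proposition \ref{pr.odd}]
Let $A=\{B_n\lra B_n(y)\}$. On $A$, open paths join $B_n$ to the complement of $B_r$, and $B_n(y)$ to the complement of $B_r(y)$. These two events depend on the disjoint edge sets $E(B_r)$ and $E(B_r(y))$. Comparison between boundary conditions and Lemma \ref{l.arm} give
\begin{equation}\label{e.twoarms}
\phi_\Lambda(A)\le\pi(n,r)^2\le C(n/r)^{1/4}.
\end{equation}
Put $s=\sqrt{nr}$, so that $s\ge2n$, $r\ge2s$ and $(n/s)^\alpha=(s/r)^\alpha=(n/r)^\delta$. We split the expectation according to the event $O=O_{s,r}$.

Since $A$ is increasing and $O^c$ is decreasing, \eqref{e.flip}, FKG and \eqref{e.RSW} give
\[
|\E_\Lambda[FG\1_{O^c}]|\le\phi_\Lambda(A\cap O^c)\le(n/r)^\delta\,\phi_\Lambda(A).
\]
On $O$, property (M) and the oddness of $F$ give
\[
\E_\Lambda[FG\1_O]=\E_\Lambda\big[\sigma_\gamma G\,\avg{F}_W\1_O\big].
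\]
By \eqref{e.flip}, $\sigma_\gamma G$ has mean zero given $\omega$ unless $\gamma\lra B_n(y)$. Moreover $\mu_{B_R}(F)=0$ by assumption, so Lemma \ref{l.forget} yields $|\avg{F}_W|\le2(n/r)^\delta\phi_W(B_n\lra\partial)$. Therefore
\[
|\E_\Lambda[FG\1_O]|\le2(n/r)^\delta\,\E_\Lambda\big[\1_O\1_{\gamma\lra B_n(y)}\,\phi_W(B_n\lra\partial)\big]
=2(n/r)^\delta\,\phi_\Lambda(A\cap O),
\]
where the equality is (M) again. Add the two bounds and use \eqref{e.twoarms}.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{The loop parity is a block spin.}
Fix a real number $n\ge8s_0$. For a configuration on $\T$ with finitely many $-$ spins, let $\tau_x$ be $(-1)^N$, where $N$ is the number of interfaces of diameter larger than $n/2$ that surround the vertex $x$.

\begin{lemma}\label{l.block}
The variable $\tau_x$ is an odd and increasing function of the spins in $B_n(x)$.
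\end{lemma}

\begin{proof}
The spin $\sigma_x$ is the parity of the number of all loops around $x$. Hence
\[
\tau_x=\sigma_x\,(-1)^{\#\{\text{loops around }x\text{ of diameter at most }n/2\}}.
\]
The loops in this formula stay within distance $n/2$ of $x$. They are determined by the spins in $B_n(x)$, and do not change when all these spins are reversed. So $\tau_x$ is local and odd.

For monotonicity, view the spin clusters as unions of closed hexagons. Let $\ell_1,\dots,\ell_k$ be the loops around $x$, from the outermost to the innermost. Let $K_0$ be the infinite spin cluster and let $K_j$ be the spin cluster with outer boundary $\ell_j$. Then $K_j$ has sign $(-1)^j$, and $x\in K_k$. For $j<k$, the component of $x$ in $\C\setminus K_j$ is the inside of $\ell_{j+1}$. No other spin cluster separates $x$ from infinity. Thus $K_N$, whose sign is $\tau_x$, is the only spin cluster $K$ such that
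\begin{itemize}
\item $\diam K>n/2$, and
\item $x\in K$, or the component of $x$ in $\C\setminus K$ has diameter at most $n/2$.
\end{itemize}
Both conditions persist when $K$ is enlarged. If $\tau_x=+1$, turning $-$ spins into $+$ spins can only enlarge this cluster, so $\tau_x$ remains $+1$.
\end{proof}

We normalize $\tau$ by the ratio
\[
b_n:=\frac{\avg{\sigma_0}_{B_R}}{\avg{\tau_0}_{B_R}},\qquad R:=n^2.
\]

\begin{lemma}\label{l.b}
We have $b_n\asymp n^{-1/8}$. Also, $\avg{\sigma_x\tau_y}_\Lambda\ge0$ for all $\Lambda$, $x$ and $y$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be obtained from $\sigma$ by reversing every FK cluster except that of $\partial$. Given $\omega$, it has the same law as $\sigma$. Since $\sigma'\ge-\sigma$, Lemma \ref{l.block} gives $\tau_y(\sigma')\ge-\tau_y(\sigma)$. Hence
\begin{equation}\label{e.pos}
\E_\Lambda[\tau_y\mid\omega]\ge0.
\end{equation}
The FKG inequality for spins now gives $\avg{\sigma_x\tau_y}_\Lambda\ge\avg{\sigma_x}_\Lambda\avg{\tau_y}_\Lambda\ge0$.

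Next take $\Lambda=B_R$. On the event $O_{n/8,n/4}\cap\{B_{n/8}\lra\partial\}$, the circuit $\gamma$ belongs to the infinite $+$ spin cluster. Every loop around $0$ then lies inside $\gamma$ and has diameter at most $n/2$, so $\tau_0=1$. We use \eqref{e.pos}, FKG and \eqref{e.RSW} for the lower bound, and \eqref{e.flip} for the upper bound, to get
\[
c\,\pi(n/8,R)\le\avg{\tau_0}_{B_R}\le\pi(n,R).
\]
So $\avg{\tau_0}_{B_R}\asymp(n/R)^{1/8}$ by Lemma \ref{l.arm}, while $\avg{\sigma_0}_{B_R}\asymp R^{-1/8}$ by \eqref{e.m}.
\end{proof}

\subsection{The second moment estimate.}
Let $c(n):=(n/2)^{1/8}b_n$. By Lemma \ref{l.b}, it is bounded away from $0$ and $\infty$.

\begin{proposition}\label{pr.L2}
For every $\eps>0$,
\[
\limsup_{a\to0}\E\Big[\big\|\Phi^a-c(2\eps/a)\,\eps^{-1/8}S_\eps(\Gamma^a)\big\|_{H^{-1}}^2\Big]\le C\eps^\delta.
\]
\end{proposition}

\begin{proof}
Let $X$ be the function inside the norm. We show that, for $a$ small enough depending on $\eps$ and $D$, and for almost all $z,w\in D$,
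\begin{equation}\label{e.kernel}
\E[X(z)X(w)]\le C\eps^\delta\rho^{-1/4-\delta},\qquad\rho=\rho(z,w).
\end{equation}
Since $G_D\ge0$ and $1/4+\delta\le1$, the proposition then follows from \eqref{e.green} and Lemma \ref{l.int}.

We pass to lattice units by setting
\[
\Lambda=D^a/a,\qquad x=z^a/a,\qquad y=w^a/a,\qquad n=2\eps/a,\qquad r=\rho/(4a).
\]
Then $X(z)=a^{-1/8}(\sigma_x\1_{x\in\Lambda}-b_n\tau_x)$. If $\rho\ge8a$, then $|x-y|\ge3r$, and the discs $aB_r(x)$ and $aB_r(y)$ lie in $D$, at distance at least $\rho/2$ from $\partial D$.

\medskip\noindent
\emph{Case 1: $\rho\ge32\eps$.} Here $r\ge4n$. For small $a$, uniformly in $z$ and $w$, we also have $r\le n^2=R$ and $B_r(x)\cup B_r(y)\subset\Lambda$. Define
\[
F_x:=\E\big[\sigma_x-b_n\tau_x\ \big|\ \text{spins outside }B_{n-1}(x)\big],
\]
and define $F_y$ in the same way. By the Markov property and Lemma \ref{l.block}, $F_x$ is an odd function of the spins in $B_n(x)$, and it is the same function under $\avg{\cdot}_\Lambda$ and under $\avg{\cdot}_{B_R(x)}$. The choice of $b_n$ gives $\avg{F_x}_{B_R(x)}=0$. Comparison between boundary conditions, \eqref{e.m} and Lemma \ref{l.b} give
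\[
|F_x|,\ |F_y|\le m(n-1)+b_n\le Cn^{-1/8}.
\]
We integrate out the spins in $B_{n-1}(x)$ and $B_{n-1}(y)$ and apply Proposition \ref{pr.odd}:
\[
\E[X(z)X(w)]=a^{-1/4}\avg{F_xF_y}_\Lambda\le C(an)^{-1/4}(n/r)^{1/4+\delta}\le C\eps^\delta\rho^{-1/4-\delta}.
\]

\noindent
\emph{Case 2: $\rho<32\eps$.} The two cross terms in $\E[X(z)X(w)]$ are nonpositive by Lemma \ref{l.b}. Hence
\[
\E[X(z)X(w)]\le\E[\Phi^a(z)\Phi^a(w)]+C\eps^{-1/4}.
\]
The first term on the right is at most $C\rho^{-1/4}$. This is trivial if $\rho<8a$, or if $x$ or $y$ is not in $\Lambda$. Otherwise $B_r(x)$ and $B_r(y)$ are contained in $\Lambda$, since they are connected and $D^a$ is a component of $D\cap a\T$. Conditioning on the spins outside these discs bounds the term by $a^{-1/4}m(r)^2\le C\rho^{-1/4}$. As $\rho<32\eps$, we obtain \eqref{e.kernel}.
\end{proof}

\subsection{End of the proof.}
Let $\Gamma$ be a nested $\cle_3$ in $D$. Call $\eps>0$ \emph{regular} if almost surely no loop of $\Gamma$ has diameter exactly $\eps$. For each $k$, the law of the $k$-th largest diameter has countably many atoms. So all but countably many $\eps$ are regular.

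\begin{lemma}\label{l.cont}
If $\eps$ is regular, then $S_\eps:\calX_D\to L^2(D)$ is almost surely continuous at $\Gamma$.
\end{lemma}

\begin{proof}
We first check that the loops cover a set of zero area in $D$. Fix $z\in D$ and $t>0$. The event that a loop of diameter larger than $t$ meets the open disc of radius $\eta$ around $z$ is open in $\calX_D$. An interface cannot cross an open FK circuit. So by \eqref{e.RSW} and Theorem \ref{th.BH}, this event has probability $O(\eta^\alpha)$ for $\Gamma$ as $\eta\to0$. Thus $z$ almost surely lies on no loop, and Fubini's theorem gives the claim.

Now let $\Gamma_j\to\Gamma$, where no loop of $\Gamma$ has diameter $\eps$. For large $j$, the loops of $\Gamma_j$ of diameter larger than $\eps$ are matched bijectively with the finitely many such loops of $\Gamma$, and converge uniformly to them. Their winding numbers converge at each point off the limiting loops. Hence $S_\eps(\Gamma_j)\to S_\eps(\Gamma)$ almost everywhere in $D$, and so in $L^2(D)$.
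\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Until the last sentence of the proof, $\eps$ and $\eps'$ are regular.

\medskip\noindent
\emph{The constant $c_*$.} Fix a nonzero $f\ge0$ in $C_c^\infty(D)$. By Theorem \ref{th.CHI}, $\E\int f\Phi^a$ converges to some $L>0$. By Theorem \ref{th.BH} and Lemma \ref{l.cont},
\[
\eps^{-1/8}\,\E\int fS_\eps(\Gamma^a)\ \longrightarrow\ L_\eps:=\eps^{-1/8}\,\E\int fS_\eps(\Gamma).
\]
Let $c_*\in(0,\infty)$ be any limit point of $c(n)$ as $n\to\infty$. Proposition \ref{pr.L2}, along the corresponding meshes $a=2\eps/n$, gives $|L-c_*L_\eps|\le C\eps^{\delta/2}$. Hence $c_*=\lim_{\eps\to0}L/L_\eps$. The limit point is therefore unique, and $c(n)\to c_*$. It does not depend on $D$, because $c(n)$ does not. With $\Psi_\eps:=c_*\eps^{-1/8}S_\eps$, Proposition \ref{pr.L2} becomes
\begin{equation}\label{e.approx}
\limsup_{a\to0}\E\big[\|\Phi^a-\Psi_\eps(\Gamma^a)\|_{H^{-1}}^2\big]\le C\eps^\delta.
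\end{equation}

\noindent
\emph{The field.} By Theorem \ref{th.BH}, Lemma \ref{l.cont} and \eqref{e.approx},
\[
\E\big[\|\Psi_\eps(\Gamma)-\Psi_{\eps'}(\Gamma)\|_{H^{-1}}^2\big]
=\lim_{a\to0}\E\big[\|\Psi_\eps(\Gamma^a)-\Psi_{\eps'}(\Gamma^a)\|_{H^{-1}}^2\big]
\le C\big(\eps^\delta+(\eps')^\delta\big).
\]
So the functions $\Psi_\eps$ form a Cauchy family in the space of square integrable $H^{-1}(D)$-valued functions of $\Gamma$. Their limit $\Phi(\Gamma)$ is a measurable function of $\Gamma$. Letting $\eps'\to0$ gives \eqref{e.formula} for regular $\eps$.

\medskip\noindent
\emph{Joint convergence.} Let $h$ be a bounded Lipschitz function on $\calX_D\times H^{-1}(D)$. By Theorem \ref{th.BH} and Lemma \ref{l.cont}, $\E\,h(\Gamma^a,\Psi_\eps(\Gamma^a))\to\E\,h(\Gamma,\Psi_\eps(\Gamma))$. Together with \eqref{e.approx} and \eqref{e.formula}, this gives
\[
\limsup_{a\to0}\big|\E\,h(\Gamma^a,\Phi^a)-\E\,h(\Gamma,\Phi(\Gamma))\big|\le C_h\,\eps^{\delta/2}.
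\]
Letting $\eps\to0$ proves the convergence in law.

Finally, $\eps\mapsto S_\eps(\Gamma)$ is right-continuous by local finiteness, so \eqref{e.formula} extends from regular $\eps$ to all $\eps>0$ by Fatou's lemma.
\end{proof}

\begin{thebibliography}{MWW15}

\bibitem[Anc86]{Anc} A. Ancona. On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$. \emph{J. London Math. Soc. (2)}, 34:274--290, 1986.

\bibitem[BH19]{BH} S. Benoist and C. Hongler. The scaling limit of critical Ising interfaces is $\mathrm{CLE}_3$. \emph{Ann. Probab.}, 47(4):2049--2086, 2019.

\bibitem[BCL18]{BCL} T. van de Brug, F. Camia and M. Lis. Spin systems from loop soups. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1803.03636.

\bibitem[CGS26]{CGS} P. Cahen, C. Garban and A. Sep\'ulveda. The critical Ising magnetization field can be reconstructed from its $+/-$ interfaces. arXiv:2610.02064, 2026.

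\bibitem[Cam24]{Cam} F. Camia. Conformal covariance of connection probabilities and fields in 2D critical percolation. \emph{Comm. Pure Appl. Math.}, 77, 2024. arXiv:2203.08167.

\bibitem[CF24]{CF} F. Camia and Y. Feng. Conformal covariance of connection probabilities in the 2D critical FK-Ising model. arXiv:2411.01467, 2024.

\bibitem[CGN15]{CGN} F. Camia, C. Garban and C. M. Newman. Planar Ising magnetization field I. Uniqueness of the critical scaling limit. \emph{Ann. Probab.}, 43(2):528--571, 2015.

\bibitem[CHI15]{CHI} D. Chelkak, C. Hongler and K. Izyurov. Conformal invariance of spin correlations in the planar Ising model. \emph{Ann. of Math.}, 181:1087--1138, 2015.

\bibitem[CIM23]{CIM} D. Chelkak, K. Izyurov and R. Mahfouf. Universality of spin correlations in the Ising model on isoradial graphs. \emph{Ann. Probab.}, 51(3):840--898, 2023.

\bibitem[DLM18]{DLM} H. Duminil-Copin, J.-H. Li and I. Manolescu. Universality for the random-cluster model on isoradial graphs. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1711.02338.

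\bibitem[GC06]{GC} A. Gamsa and J. Cardy. Correlation functions of twist operators applied to single self-avoiding loops. \emph{J. Phys. A}, 39, 2006. arXiv:math-ph/0606065.

\bibitem[GPS13]{GPS} C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.}, 26(4):939--1024, 2013.

\bibitem[Gri06]{Gri} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[Kes86]{Kes} H. Kesten. The incipient infinite cluster in two-dimensional percolation. \emph{Probab. Theory Related Fields}, 73:369--394, 1986.

\bibitem[MWW15]{MWW} J. Miller, S. S. Watson and D. B. Wilson. The conformal loop ensemble nesting field. \emph{Probab. Theory Related Fields}, 163, 2015. arXiv:1401.0218.

\bibitem[Wu18]{Wu} H. Wu. Alternating arm exponents for the critical planar Ising model. \emph{Ann. Probab.}, 46(5):2863--2907, 2018.

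\end{thebibliography}

\end{document}
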